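\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\ctx}{\mathsf{ctx}}
\newcommand{\jump}{\mathsf{jump}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\absent}{\textsc{absent}}
\newcommand{\fail}{\textsc{fail}}
\newcommand{\E}{\mathbb{E}}

\title{Detecting repetitions and palindromes in linear time and constant space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a string of $n$ symbols, the square detection problem asks whether it has a nonempty
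substring of the form $uu$. This problem and its relatives, such as finding the longest
palindrome, are standard applications of longest common extension (LCE) queries. They can be
solved in $O(n)$ time with $O(n)$ words of memory, or in $O(n\log n)$ time with $O(1)$ words, and
small LCE data structures lead to further trade-offs between time and space.
In this paper we show that, with randomization, no trade-off is necessary. For a read-only string
over an integer alphabet, we give Las Vegas algorithms that take $O(n)$ expected time and
$O(1)$ words and report the leftmost occurrence of every distinct run and of every distinct maximal
palindrome. In particular, square-freeness, the longest square and the longest palindrome can be
determined in optimal time and optimal space simultaneously.
\end{abstract}

\section{Introduction}

Given a string $w$ of $n$ symbols, a \emph{square} in $w$ is a nonempty substring of the form $uu$,
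and a \emph{palindrome} is a substring equal to its reversal. Finding them is among the oldest tasks
in string processing. Manacher~\cite{Man75} gave the method that finds all maximal palindromes in
linear time. Main and Lorentz~\cite{ML84} found repetitions in $O(n\log n)$ time, which is optimal
if symbols can only be tested for equality. For fixed alphabets, linear time was reached for
detecting a square~\cite{Cro86}, for the leftmost occurrences of all maximal
repetitions~\cite{Mai89}, and for all maximal repetitions, or \emph{runs}~\cite{KK99}.
The last result now holds for integer and general ordered alphabets~\cite{BIINTT17,EF21}.
These algorithms keep $\Theta(n)$ words of data about the input.

Most of this data serves to answer \emph{longest common extension} (LCE) queries, which ask how far
two suffixes agree. It is therefore natural to save memory by shrinking the LCE data structure.
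Bille et al.~\cite{BGKLV15} obtained $O(\tau)$ query time in $O(n/\tau)$ words. Tanimura et
al.~\cite{TIBIPT16} pointed out that applications such as repetitions and palindromes only benefit
if the structure can also be built quickly in that space, and gave a faster deterministic
construction. Linear construction time has since been obtained for wide ranges of
$\tau$~\cite{BGP20,KS24}. However, an algorithm that asks $\Theta(n)$ queries then takes
$\Theta(n\tau)$ time, and lower bounds show that queries must slow down as the structure
shrinks~\cite{BGSV14,Kos17}.

The applications themselves need not obey such a trade-off. String matching, for example, can be
done in linear time and constant space~\cite{GS83,CP91}. For repetitions, the best constant-space
bound is $O(n\log n)$ time, within which G\k{a}sieniec, Kolpakov and Potapov~\cite{GKP05} report all
runs. To our knowledge, no $o(n\log n)$-time constant-space algorithm, deterministic or randomized,
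was known even for deciding whether a string over an integer alphabet is square-free.

\medskip

We prove the following results. Each algorithm is always correct, uses $O(1)$ words in the worst
case, and runs in $O(n)$ expected time.
\begin{enumerate}
\item We report the leftmost occurrence of every distinct run and, more generally, of every distinct
maximal repetition of exponent at least $\beta$, for any fixed $\beta>1$
(Theorem~\ref{thm:repetitions}). This decides square-freeness and yields the first, the shortest
and the longest square.
\item We report the leftmost occurrence of every distinct maximal palindrome, and hence find a
longest palindromic substring (Theorem~\ref{thm:palindromes}).
\end{enumerate}
Table~\ref{table:comparison} compares these bounds with earlier ones. They do not rely on packing
several symbols into a word. Our algorithms do not list the later occurrences of a run or
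palindrome, and their constants, which we have not optimized, are far too large for practical use.
We leave open whether all occurrences can be listed within the same bounds, and whether the
randomization can be removed.

\begin{table}[t]
\begin{center}
\caption{Asymptotic bounds for a read-only string over an integer alphabet. Space is in words.}
\label{table:comparison}
\medskip
\begin{tabular}{|l|c|c|l|}\hline
Problem & Time & Space & Reference\\\hline
all runs & $n$ & $n$ & \cite{BIINTT17,EF21}\\\hline
all runs & $n\log n$ & $1$ & \cite{GKP05}\\\hline
leftmost runs, square detection & $n$ (expected) & $1$ & Theorem~\ref{thm:repetitions}\\\hline\hline
all maximal palindromes & $n$ & $n$ & \cite{Man75}\\\hline
all maximal palindromes & $n\tau\min\{\log\tau,\log\frac n\tau\}$ & $\frac n\tau$ & LCE queries with \cite{TIBIPT16}\\\hline
all maximal palindromes & $n\tau$ & $\frac n\tau\geq\log^2 n$ & LCE queries with \cite{KS24}$^{*}$\\\hline
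leftmost and longest palindromes & $n$ (expected) & $1$ & Theorem~\ref{thm:palindromes}\\\hline
\end{tabular}

\smallskip
{\small $^{*}$The construction time $O(n\log_{n/\tau}n)$ is dominated by the queries.}
\end{center}
\end{table}

The $O(n\log n)$ bound comes from cutting $w$ into blocks of length $\ell$, for every power of two
$\ell$, and searching for each block in its vicinity. We replace the search by a test that reads
only a small part of the block. The test either proves that the block has no nearby occurrence, or
explains in a few bits why almost all of the block consists of copies of earlier text. In the second
case we pay for a slower search, and recover the cost by skipping the copies at smaller scales.

Several ingredients come from earlier work. Skipping copied text underlies the Lempel-Ziv based
algorithms of~\cite{Cro86,Mai89} and block trees~\cite{BCG21}, and it is combined with sparse
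sampling in~\cite{EGG23}. Our test uses merging walks in the manner of Pollard's kangaroo
method~\cite{Pol78}. Such walks were used to synchronize shifted strings in~\cite{DKK18,BDGIKK22},
where~\cite{BDGIKK22} also uses random samples of positions to handle strings that are far from
periodic. The new elements are a test whose negative answers are certain on every input and whose
other answers locate copies, and a traversal that exploits these answers with $O(1)$ bits per scale.

Section~\ref{sec:prelim} fixes notation and states the tools we use. Section~\ref{sec:test}
describes the test. Section~\ref{sec:select} uses it to select blocks of total length $O(n)$ that
include every block worth searching. Section~\ref{sec:appl} derives the results on repetitions and
palindromes.

\section{Preliminaries}
\label{sec:prelim}

Let $w=w[0]\cdots w[n-1]$ be a string over $\Sigma=\{1,\ldots,\sigma\}$, where $\sigma=n^{O(1)}$.
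We write $[a..b)$ for $\{a,\ldots,b-1\}$ and $w[a..b)$ for $w[a]\cdots w[b-1]$, and $u^R$ for the
reversal of $u$. Logarithms are to base two.

We work on a word RAM with $\Theta(\log n)$-bit words that can draw a uniformly random integer from
a given range in constant time. The input is read-only and the output is write-only. All other
memory, including any random bits that are reused, counts as space.

Let $N$ be the least power of two with $N\geq n$. We extend $w$ on both sides by $O(N)$ virtual
symbols, which are computed from their positions and differ from each other and from the symbols
of $\Sigma$. We fix a prime $q=n^{O(1)}$ larger than $N^4$ and than all symbols. The choice of $q$
is discussed in Section~\ref{sec:time}.

\begin{definition}
Let $\beta>1$ be a rational constant. A \emph{$\beta$-repetition} is a triple $(s,e,p)$ with $p\geq1$
and $e-s\geq\beta p$ such that $w[i]=w[i-p]$ for all $i\in[s+p..e)$, while $w[s-1]\neq w[s-1+p]$ and
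$w[e]\neq w[e-p]$. It is \emph{leftmost} if no $\beta$-repetition $(s',e',p)$ with $s'<s$ spells the
same string. A \emph{run} is a $2$-repetition in which $p$ is the smallest period of $w[s..e)$.

A \emph{maximal palindrome} is an interval $[s..e)$ with $e-s\geq2$, $w[s..e)=w[s..e)^R$ and
$w[s-1]\neq w[e]$. It is \emph{leftmost} if no maximal palindrome that starts before $s$ spells the
same string.
\end{definition}

A \emph{block} of \emph{level} $k$ is an interval $X=[x..x+\ell)\subseteq[0..N)$, where $\ell=2^k$
divides $x$. We also write $X$ for the string $w[x..x+\ell)$. The blocks form a complete binary tree
under inclusion. Fix an integer constant $\alpha\geq1$. The \emph{context} of $X$ is
$\ctx(X)=[x-\alpha\ell..x+(\alpha+1)\ell)$. We associate with $X$ two strings of length
$(\alpha+1)\ell-1$,
\[
Y_X=w[x-\alpha\ell..x+\ell-1)\qquad\text{and}\qquad \bar Y_X=w[x-(\alpha+1)\ell+1..x)^R .
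\]
Our algorithm runs in one of two modes. The \emph{target} of $X$ is $Y_X$ in \emph{direct mode},
which is used for repetitions, and $\bar Y_X$ in \emph{mirror mode}, which is used for palindromes.

\begin{definition}
A block is \emph{repeated} if it occurs in its target. It is \emph{redundant} if its context has an
occurrence in $w$ that starts further left or, in mirror mode, if the reversal of its context occurs
entirely to the left of the context. It is \emph{essential} if it is repeated and not redundant.
\end{definition}

The context of a block contains the contexts of its descendants, which gives the following.

\begin{observation}\label{obs:descendants}
Every descendant of a redundant block is redundant.
\end{observation}

We use three known results.

\begin{lemma}[\cite{GS83,CP91}]\label{lem:matching}
The occurrences of a string $P$ in a string $V$ can be enumerated from left to right in $O(|P|+|V|)$
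time and $O(1)$ words.
\end{lemma}

\begin{lemma}[\cite{BR94}]\label{lem:tail}
Let $\kappa\geq4$ be an even constant, and let $Z$ be a sum of $\kappa$-wise independent $0/1$
variables with mean $\mu\geq1$. Then $\Pr[|Z-\mu|\geq\mu]=O(\mu^{-\kappa/2})$.
\end{lemma}

A \emph{read-once branching program} of width $\omega$ reads each of its $M$ input bits once, in an
arbitrary but fixed order. It is in one of at most $\omega$ states between reads, and it accepts or
rejects according to its last state.

\begin{lemma}[\cite{FK18}]\label{lem:generator}
For all $M$, $\omega$ and $\epsilon>0$ there is a map $G:\{0,1\}^d\to\{0,1\}^M$ with
$d=O(\log(M\omega/\epsilon)\log^2M)$ such that, for every read-once branching program of width
$\omega$, the acceptance probabilities on a uniform input and on the image of a uniform seed differ
by at most $\epsilon$. Any output bit can be computed from the seed in $(dM)^{O(1)}$ time using
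$O(d)$ bits.
\end{lemma}

The last sentence follows from the form of the generator. Its output is a bitwise combination of
$O(\log M)$ strings, each of which is $O(\log(M\omega/\epsilon))$-wise independent.

\section{Testing a Block}
\label{sec:test}

Lemma~\ref{lem:matching} decides in $O(\ell)$ time whether a block of length $\ell$ is repeated. We
now describe a procedure $\Test(X,t)$ that is faster by a factor of $t^{12}$ but need not reach a
decision.

Let $X$ have level $k$ and length $\ell=2^k$. The parameter $t$ is a power of two with
$t_0\leq t\leq k^{1/6}$. Here $t_0$ is a sufficiently large power of two that depends only on
$\alpha$, and all inequalities below are meant for $t\geq t_0$. Put
\[
K=t^{75},\quad B=\ell/K,\quad R=t^{18},\quad Q=R^2t^2=t^{38},\quad H=2RB,\quad W=(Q+1)H .
\]
Thus $W/B\leq4t^{56}$. Since $k\geq t^6$, the value $B$ exceeds any fixed polynomial in $t$.
Positions in $X$ and in its target are counted from $0$.

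\subsection{Hints}

The $K$ descendants of $X$ of length $B$ are its \emph{cells}, numbered from $0$. Cell $i$ is
\emph{inner} if $\alpha\leq i<K-\alpha$. Its context is then $X[(i-\alpha)B..(i+\alpha+1)B)$.

A \emph{hint} for $X$ is a pair $(U,\delta)$, where $U$ is $Y_X$ or the target of $X$, and
$\delta\in[0..\alpha K)$. Given $X$, it is described by $O(\log t)$ bits. The hint \emph{covers} an
inner cell $i$ if the context of that cell occurs in $U$ at position $(i-\alpha)B+o$ for some
$o\in[\delta B..(\delta+1)B)$. The \emph{defect} of the hint is the number of inner cells it does not
cover. A hint is \emph{good} if its defect is at most $K/t$, and \emph{bad} otherwise.
The definitions and Lemma~\ref{lem:matching} give the following.

\begin{observation}\label{obs:hints}
Whether a hint covers a given cell can be decided in $O(B)$ time and $O(1)$ words. A covered cell is
redundant. If $X$ occurs in $U$ at position $o$, then $(U,\floor{o/B})$ is a hint of defect $0$.
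\end{observation}

To \emph{try} a hint, we draw $t^2$ inner cells independently at random, one after another. The hint
\emph{passes} if it covers all of them. This takes $O(t^2B)$ time.

\subsection{Walks}

We define a walk on a string $U$, which will be $X$ or its target. Symbols beyond the end of $U$ are
read as $0$. The same random choices are used for both strings.

Let $\lambda=(2\alpha+2)B$. Draw $t^5$ independent integers $c_0,\ldots,c_{t^5-1}$ uniformly from
$[0..K-W/B-2\alpha-1)$. The \emph{key} of position $y$ is the concatenation of the strings
$U[y+c_hB..y+c_hB+\lambda)$ over all $h$. For $U=X$ and $y<W$, these strings lie inside $X$.
For a random $z\in\mathbb{Z}_q$, the Karp-Rabin fingerprint~\cite{KR87} of the key is
\[
\phi(y)=\sum_{h}z^{h\lambda}\sum_{i=0}^{\lambda-1}U[y+c_hB+i]\,z^{\lambda-1-i}\bmod q .
\]
It can be computed in $O(t^5B)$ time, and $\phi(y+1)$ can be obtained from $\phi(y)$ in $O(t^5)$ time.

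Draw a random polynomial $f$ of degree less than $160$ over $\mathbb{Z}_q$. Position $y$ is
\emph{marked} if $f(\phi(y))<\ceil{tq/B}$.

Next, draw a function $\iota:\mathbb{Z}_q\to[0..K^3)$ from a universal family with $O(1)$-word
descriptions~\cite{CW79}. Draw also a seed for the generator of Lemma~\ref{lem:generator}, with
$M=K^3\log R$, $\omega=2^{t^2}$ and $\epsilon=2^{-t^2}$. We view its output as a table of $K^3$
numbers in $[0..R)$, and let $\rho(y)$ be entry $\iota(\phi(y))$ of this table.

Finally, let $y'=y+(R+\rho(y))B$. We define $\jump_U(y)$ as the first marked position in
$[y'..y'+B)$, or as $y'$ if there is none. The \emph{walk} from $y$ is obtained by iterating
$\jump_U$. We always have
\begin{equation}\label{eq:step}
H/2\leq\jump_U(y)-y<H .
\end{equation}
A jump takes $O(t^5B)$ time, because a table entry is computed in $t^{O(1)}\leq B$ time. The numbers
$c_h$ and the seed occupy $O(t^5\log t)=O(k)$ bits, so all the random choices fit in $O(1)$ words.

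A jump from $y<QH$ depends only on the keys of positions below $W$. Hence walks commute with shifts.

\begin{observation}\label{obs:shift}
If $X$ occurs in $U$ at position $o$, then $\jump_U(y+o)=\jump_X(y)+o$ for all $y\in[0..QH)$.
\end{observation}

\subsection{The Test}

A \emph{start} is a marked position of $X$ in $[0..2H)$. Its \emph{exit} is the first position at or
beyond $QH$ on the walk from it in $X$. The plan is to verify that there are only a few distinct
exits. A single walk through the target is then forced through one of them in every occurrence
of $X$, which leaves few candidates for the position of an occurrence.

$\Test(X,t)$ performs the following steps. As soon as a hint passes, the procedure stops and returns
that hint.
\begin{enumerate}
\item Try the hints $(Y_X,\delta)$ for all $\delta\in[\alpha K-W/B..\alpha K)$.
\item Make the random choices that define the walk. Cut $[0..W)$ into intervals of length $B/2$.
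If one of them contains no marked position of $X$, or at least $2t$ of them, return \fail.
\item If there are at least $16t$ distinct exits, return \fail.
\item Let $U$ be the target. For each distinct exit $v$, follow the walk in $U$ from position $0$
until it reaches or passes $(\alpha+1)\ell$. For each visited position $b$ with
$0\leq b-v<\alpha\ell$, try the hint $(U,\floor{(b-v)/B})$.
\item Return \absent.
\end{enumerate}
We do not store the exits. They are generated in increasing order, and the next one is found by
recomputing the walks from all starts.

If Step~2 succeeds, every interval of length $B$ inside $[0..W)$ contains a marked position of $X$.
Hence every jump in $X$ from a position below $QH$ ends at a marked position. Moreover, there are
fewer than $16tR$ starts, and fewer than $16t^{57}\leq K$ marked positions in $[0..W)$.

\begin{lemma}\label{lem:sound}
If $X$ is repeated, then $\Test(X,t)$ does not return \absent, whatever the random choices.
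\end{lemma}
\begin{proof}
Let $X$ occur in the target $U$ at position $o\in[0..\alpha\ell)$, and suppose that Step~4 is reached.
By~\eqref{eq:step}, the walk in $U$ visits a position $y+o$ with $y\in[0..H)$. By
Observation~\ref{obs:shift}, its next position is $\jump_X(y)+o$, and $\jump_X(y)$ is a start. Let
$v<W\leq\ell$ be the exit of this start. Applying the observation repeatedly, we see that the walk in
$U$ visits $v+o$. So unless another hint passes first, $(U,\floor{o/B})$ is tried. It has defect $0$
and therefore passes.
\end{proof}

\begin{lemma}\label{lem:cost}
$\Test(X,t)$ takes $O(\ell/t^{12})$ time and $O(1)$ words in the worst case, and tries at most $K$ hints.
\end{lemma}
\begin{proof}
Steps~1 and~2 take $O(t^5W)=O(t^{61}B)$ time. By~\eqref{eq:step}, the walk from a start reaches its
exit within $2Q$ jumps. At most $16t$ exits are generated, each from fewer than $16tR$ walks. This
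takes $O(t\cdot tR\cdot Q\cdot t^5B)=O(t^{63}B)=O(\ell/t^{12})$ time.

Step~4 makes fewer than $16t$ walks of $O(K/R)$ jumps each. A jump and the hint that follows it
cost $O(t^5B)$, for a total of $O(t^6KB/R)=O(\ell/t^{12})$. The number of hints tried is
$W/B+O(tK/R)\leq K$.
\end{proof}

\subsection{Probability of Failure}

Walks can only be expected to merge if different positions have different keys. We first show that
Step~1 deals with the blocks for which this is in doubt.

\begin{lemma}\label{lem:keys}
Suppose that every hint of Step~1 has defect greater than $K/t^4$. Then, with probability at least
$1-K^2\exp(-t/2)$, the positions in $[0..W)$ of $X$ have pairwise distinct keys.
\end{lemma}
\begin{proof}
Suppose that positions $y<y'<W$ have equal keys. Put $a=\ceil{y'/B}$, $o=\alpha\ell-(y'-y)$ and
$\delta=\floor{o/B}$. Then $(Y_X,\delta)$ is a hint of Step~1. For each $h$, the string
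$X[y'+c_hB..y'+c_hB+\lambda)$ contains the context of the inner cell $a+c_h+\alpha$. Since the keys
are equal, this context also occurs $y'-y$ positions further left. Hence $(Y_X,\delta)$ covers cell
$a+c_h+\alpha$ for every $h$.

Now fix $a$ and $\delta$. The index $a+c_h+\alpha$ is uniform over a set that contains all but $W/B+1$
of the inner cells. At least $K/t^4-W/B-1\geq K/(2t^4)$ cells of this set are not covered. The
probability that all $t^5$ indices are covered is thus at most $(1-1/(2t^4))^{t^5}\leq\exp(-t/2)$.
There are at most $K^2$ pairs $(a,\delta)$.
\end{proof}

\begin{lemma}\label{lem:merge}
Fix all random choices except the seed. Suppose that Step~2 succeeds and that $\iota\circ\phi$ is
injective on the marked positions of $X$ in $[0..W)$. Then Step~3 fails with probability at most
$K^{16t}\bigl(\exp(-t^2/2)+2^{-t^2}\bigr)$.
\end{lemma}
\begin{proof}
There are at most $K^{16t}$ sets of $16t$ starts. We fix one and bound the probability that its
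exits are pairwise distinct.

Assume first that the table is uniformly random, so that the values $\rho(y)$ of the marked positions
are independent and uniform. Call $[iH..(i+1)H)$ \emph{zone} $i$, and reveal these values zone by
zone. Let $2\leq i<Q$. By~\eqref{eq:step}, each of the $16t$ walks visits zone $i$. Its first position
there is marked and is determined by the values in earlier zones.

Suppose that these $16t$ positions are distinct. Each has $R$ possible successors, one for each value
of $\rho$. They are distinct because they lie in disjoint intervals of length $B$. All possible
successors are marked and lie in zones $i$ and $i+1$. These two zones consist of $8R$ intervals of
Step~2, so they contain fewer than $16tR$ marked positions. Hence two of the $16t$ positions have a
possible successor in common. With conditional probability at least $R^{-2}$ both jump to it, and
then the two walks have the same exit. It follows that the exits are pairwise distinct with
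probability at most $(1-R^{-2})^{Q-2}\leq\exp(-t^2/2)$.

This event is decided by a read-once branching program whose input is the table. The program goes
through the marked positions $y<QH$ in increasing order, reads entry $\iota(\phi(y))$, and advances
every walk that is currently at $y$. By injectivity, no entry is read twice. The remaining entries are
read and ignored. A state consists of the current positions of the walks and the part of the current
entry read so far, so the width is at most $K^{16t}R\leq2^{t^2}$. By Lemma~\ref{lem:generator},
using the generator increases the probability by at most $2^{-t^2}$.
\end{proof}

We can now collect the properties of the test.

\begin{theorem}\label{thm:test}
For a block $X$ of length $\ell=2^k$ and a power of two $t$ with $t_0\leq t\leq k^{1/6}$,
$\Test(X,t)$ takes $O(\ell/t^{12})$ time and $O(1)$ words. It returns \absent{} only if $X$ is not
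repeated. It returns \fail{} with probability at most $1/t$, and a bad hint with probability at most
$1/t^{12}$.
\end{theorem}
\begin{proof}
The first two claims are Lemmas~\ref{lem:cost} and~\ref{lem:sound}. A bad hint passes with probability
at most $(1-1/t)^{t^2}\leq\exp(-t)$. So some bad hint is returned with probability at most
$K\exp(-t)\leq t^{-12}$.

It remains to bound the probability of \fail. If some hint of Step~1 has defect at most $K/t^4$, it
passes with probability at least $1-2/t^2$, and Step~2 is then not reached. Otherwise we consider the
random choices in turn, each time assuming that the previous ones turned out well.
\begin{itemize}
\item By Lemma~\ref{lem:keys}, the keys in $[0..W)$ are distinct except with probability $K^2\exp(-t/2)$.
\item There are at most $N$ keys, each of length at most $N$. Their fingerprints are therefore distinct
except with probability $N^3/q\leq1/N\leq2^{-t^6}$.
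\item The marks in $[0..W)$ are then $160$-wise independent, and their expected number in an interval
of length $B/2$ lies between $t/2$ and $t$. By Lemma~\ref{lem:tail}, Step~2 fails with probability
$O(Kt^{-80})=O(t^{-5})$.
\item The function $\iota$ is injective on the at most $K$ fingerprints of marked positions, except with
probability $1/K$.
\item By Lemma~\ref{lem:merge}, Step~3 fails with probability $2^{-\Omega(t^2)}$.
\end{itemize}
The sum of these probabilities is at most $1/t$.
\end{proof}

\section{Selecting the Blocks}
\label{sec:select}

We now select a set of blocks that contains all essential blocks and has expected total length $O(n)$.
Let $j_0=\log t_0$ and $J_k=\floor{(\log k)/6}$. A hint returned by $\Test(X,2^j)$ has \emph{order} $j$.
The cells to which it refers lie $75j$ levels below $X$. We may assume $j_0\geq9$, so that $j^3\geq75j$
for every order $j$.

\subsection{The Traversal}

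We traverse the tree of blocks depth first, starting at the root. A block may \emph{store} hints, which
are kept until the traversal leaves its subtree. A block $X$ of level $k$ is visited as follows.
\begin{enumerate}
\item[(a)] For each $j$, if the ancestor $75j$ levels above $X$ stores a hint of order $j$, check
whether this hint covers $X$. As soon as one does, \emph{discard} $X$: end the visit without entering
its subtree.
\item[(b)] If $k<t_0^6$, select $X$. Otherwise run $\Test(X,2^j)$ for $j=J_k,J_k-1,\ldots,j_0$, with
fresh randomness, stopping when a test returns \absent. If none does, select $X$.
Whenever a test returns a hint of order $j$, store it at $X$, unless an ancestor fewer than $j^3$
levels above $X$ already stores a hint of order $j$.
\item[(c)] Visit the children of $X$, if it has any.
\end{enumerate}

Discarded blocks are redundant by Observation~\ref{obs:hints}. By Observation~\ref{obs:descendants},
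neither an essential block nor any of its ancestors is discarded. No test on an essential block returns
\absent. Hence every essential block is selected, whatever the random choices.

\subsection{Space}
\label{sec:space}

The current block is described by $O(1)$ words, and a test needs $O(1)$ words that are released when it
ends. The stored hints are kept on a stack of bits, with one record for each block on the current path.
A record lists the hints of its block in a self-delimiting code, using $O(1)$ bits plus $O(j)$ bits for
a hint of order $j$.

Stored hints of order $j$ on one path are at least $j^3$ levels apart. So the records of $h$ consecutive
levels, none higher than $k$, occupy
\[
O\Bigl(h+\sum_{j\leq J_k}j\,(1+h/j^3)\Bigr)=O(h+\log^2k)
\]
bits. The whole stack therefore takes $O(\log n)$ bits, that is, $O(1)$ words.

A hint of order $j$ stored at level $k'$ affects the visit of a block of level $k$ only if
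$k'-k\leq j^3$. Since $j^3\leq J_{k'}^3\leq k'/2$, this requires $k'\leq2k$. A visit thus inspects only
the top $O(k+1)$ bits of the stack, and its stack operations take $O((k+1)^2)$ time. There are $N/2^k$
blocks of level $k$, so these operations take $O(N)$ time in total.

\subsection{Time}
\label{sec:time}

For $j\geq j_0$, we consider the total length of the blocks of each of the following kinds:
\begin{itemize}
\item $V_j$, for the blocks on which $\Test(\cdot,2^j)$ is run;
\item $F_j$, for the blocks on which that test returns \fail;
\item $A_j$, for the blocks that store a good hint of order $j$;
\item $D_j$, for the blocks that store a bad hint of order $j$.
\end{itemize}
Let $V_{j_0-1}$ be the total length of the selected blocks of level at least $t_0^6$. Each test uses
fresh randomness, so Theorem~\ref{thm:test} gives
\begin{equation}\label{eq:errors}
\E F_j\leq2^{-j}\,\E V_j\qquad\text{and}\qquad\E D_j\leq2^{-12j}\,\E V_j .
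\end{equation}

\begin{lemma}\label{lem:good}
$A_j\leq2N$ for every $j\geq j_0$.
\end{lemma}
\begin{proof}
A good hint covers at least $K-2\alpha-K/t\geq K/2$ cells, that is, at least half of its block.
A covered cell is either discarded or never reached, so neither it nor any of its descendants stores
a hint. Suppose that $X$ and a proper descendant $X'$ both store hints of order $j$. Then $X'$ is at
least $j^3\geq75j$ levels below $X$. It is therefore contained in a cell of $X$, and that cell is not
covered by the order-$j$ hint of $X$. Hence the cells covered by different stored hints of order $j$
are disjoint, and their total length is at most $N$.
\end{proof}

\begin{lemma}\label{lem:potential}
$\Phi=\sum_{j\geq j_0-1}2^{-12j}\,\E V_j$ is $O(N)$.
\end{lemma}
\begin{proof}
Let $j\geq j_0$. A block $X$ is counted in $V_{j-1}$ for one of three reasons.
\begin{itemize}
\item Its level $k$ has $J_k=j-1$. There are at most $2^{6j}$ such levels.
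\item $\Test(X,2^j)$ returned \fail.
\item $\Test(X,2^j)$ returned a hint. Then $X$, or an ancestor fewer than $j^3$ levels above it, stores
a hint of order $j$.
\end{itemize}
The descendants of a block on any one level have total length equal to its own. Thus
\[
V_{j-1}\leq2^{6j}N+F_j+j^3(A_j+D_j).
\]
We take expectations, apply~\eqref{eq:errors} and Lemma~\ref{lem:good}, multiply by $2^{-12(j-1)}$, and
sum over $j\geq j_0$. This gives
\[
\Phi\leq2^{12}N\sum_{j\geq j_0}\frac{2^{6j}+2j^3}{2^{12j}}
+\sum_{j\geq j_0}2^{12}\bigl(2^{-j}+j^32^{-12j}\bigr)\,2^{-12j}\,\E V_j
\leq O(N)+\Phi/2,
\]
since $j_0$ is sufficiently large. As $\Phi$ is finite, the claim follows.
\end{proof}

By Theorem~\ref{thm:test}, the tests take $O(\Phi)$ expected time. The selected blocks have expected
total length at most $2^{12j_0}\Phi+t_0^6N=O(N)$.

It remains to count the checks in Step~(a), each of which takes time linear in the length of the block
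checked. A successful check discards its block. Discarded blocks are disjoint, so these checks take
$O(N)$ time. The unsuccessful checks against a hint of order $j$ stored at $X$ take $O(|X|/2^j)$ time if
the hint is good, and $O(|X|)$ time in any case. Their expected total time is therefore
\[
O\Bigl(\sum_{j\geq j_0}\bigl(2^{-j}\,\E A_j+\E D_j\bigr)\Bigr)=O(N+\Phi)=O(N).
\]

Finally, we return to the prime $q$. Testing random candidates with the Miller-Rabin test gives, in
polylogarithmic time and $O(1)$ words, a number of the required size that is prime with probability at
least $1-1/n$. Correctness and space do not depend on primality. Neither does the following worst-case
bound. On each level, the tests take $O(N)$ time and the selected blocks have total length at most $N$.
Also $A_j+D_j\leq N(1+(\log N)/j^3)$ for $j\leq\log\log N$. So both the time and the selected length
are always $O(n\log n)$, and a composite $q$ adds only $O(\log n)$ to their expectations.

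\begin{theorem}\label{thm:select}
For any constant $\alpha$ and in either mode, a set of blocks that contains every essential block can be
enumerated using $O(1)$ words. The running time and the total length of the enumerated blocks are $O(n)$
in expectation and $O(n\log n)$ in the worst case.
\end{theorem}

\section{Applications}
\label{sec:appl}

By Theorem~\ref{thm:select}, we can afford linear time on each selected block. We use it to answer all
LCE queries between the block and its occurrences nearby. The following lemma rests on a standard
periodicity argument, which we include for completeness.

\begin{lemma}\label{lem:extend}
Let $U$ and $V$ be strings of length $O(\ell)$, and let $P=U[a..a+\ell)$. In $O(\ell)$ time and $O(1)$
words we can enumerate the occurrences of $P$ in $V$, each with the numbers of positions by which the
match between $U$ and $V$ extends to the left and to the right.
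\end{lemma}
\begin{proof}
Enumerate the occurrences once, using Lemma~\ref{lem:matching}. If consecutive occurrences are always
more than $\ell/2$ apart, there are $O(1)$ of them, and we extend each by direct comparison.

Otherwise the distance between two of them is a period $\pi\leq\ell/2$ of $P$. Every occurrence lies in
a unique maximal substring of $V$ with period $\pi$, which we call its \emph{stretch}. Stretches have
length at least $\ell$ and overlap in fewer than $\pi$ positions, so there are $O(1)$ of them. We
compute the stretch of $P$ in $U$. We then enumerate the occurrences again, computing each stretch of
$V$ when its first occurrence is met.

Suppose that the two stretches continue for $r$ positions past $P$ in $U$, and for $r'$ positions past
the current occurrence in $V$. If $r\neq r'$, the right extension is $\min\{r,r'\}$. The case $r=r'$
arises at most once per stretch, and we then compare symbols directly. Left extensions are symmetric.
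\end{proof}

\subsection{Repetitions}

Run the algorithm of Theorem~\ref{thm:select} in direct mode with $\alpha=\ceil{4\beta/(\beta-1)}$. When a
block $X$ is selected, apply Lemma~\ref{lem:extend} with $P=X$ and with both $U$ and $V$ equal to the
context of $X$. An occurrence at distance $p\geq1$ to the left of $X$ yields the maximal interval
$[a..b)\supseteq X$ such that, for all $i\in[a..b)$, both $i$ and $i-p$ lie in $\ctx(X)$ and
$w[i]=w[i-p]$. If $b-a+p\geq\beta p$ and both $a-p-1$ and $b$ lie in $\ctx(X)$, then $(a-p,b,p)$ is a
$\beta$-repetition, and we output it.

Let $(s,e,p)$ be a leftmost $\beta$-repetition, and let $\ell$ be the largest power of two with
$2\ell-1\leq e-s-p$. Then $[s+p..e)$ contains a block $X$ of length $\ell$. Moreover $e-s-p<4\ell$, so
\[
e-s\leq\frac{\beta}{\beta-1}(e-s-p)<\alpha\ell .
\]
Hence $[s-1..e+1)\subseteq\ctx(X)$. The block $X$ also occurs $p<\alpha\ell$ positions to its left, so it
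is repeated. It is not redundant, since an earlier occurrence of its context would contain an earlier
$\beta$-repetition with the same string and the same $p$. So $X$ is essential. It is therefore selected,
and $(s,e,p)$ is output when $X$ is processed.

\begin{theorem}\label{thm:repetitions}
For any constant $\beta>1$ and any read-only string of length $n$ over an integer alphabet, a list of
$\beta$-repetitions that includes all leftmost ones can be output in $O(n)$ expected time using $O(1)$
words. The list may contain duplicates.
\end{theorem}

Every substring with period $p$ and length at least $\beta p$ extends to a $\beta$-repetition with the
same $p$, and some leftmost $\beta$-repetition spells the same string as that extension. Keeping only
the minimum of $s$, the minimum and maximum of $p$, and the maximum of $(e-s)/p$ over the list gives the
following.

\begin{corollary}
In $O(n)$ expected time and $O(1)$ words, and without error, we can decide whether a string is
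square-free. If it is not, we can find its first, shortest and longest square and the largest exponent
of a substring. For any fixed $\beta>1$, we can decide within the same bounds whether it has a substring
of exponent at least $\beta$.
\end{corollary}

\subsection{Palindromes}

Run the algorithm of Theorem~\ref{thm:select} in mirror mode with $\alpha=8$. When a block $X$ is
selected, apply Lemma~\ref{lem:extend} with $P=X$, with $U$ equal to the context of $X$, and with
$V=U^R$. An occurrence corresponds to an integer $c$ such that $w[i]=w[c-i]$ for all $i\in X$. It yields
the maximal interval $[a..b)\supseteq X$ on which this equality holds with $i$ and $c-i$ in $\ctx(X)$.
If $a+b-1=c$, $b-a\geq2$, and both $a-1$ and $b$ lie in $\ctx(X)$, then $[a..b)$ is a maximal palindrome,
and we output it.

Let $[s..e)$ be a leftmost maximal palindrome. Put $h=\floor{(e-s)/2}$, and let $\ell$ be the largest
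power of two with $2\ell-1\leq h$. Then $[e-h..e)$ contains a block $X$ of length $\ell$. Since
$h\leq4\ell-2$, we have $e-s<8\ell$ and $[s-1..e+1)\subseteq\ctx(X)$. The string $X^R$ occurs in
$w[s..s+h)$, so $X$ is repeated. An earlier occurrence of the context of $X$, direct or reversed, would
contain an earlier maximal palindrome spelling the same string. So $X$ is essential, and $[s..e)$ is
output when $X$ is processed.

A longest palindrome is either a single symbol or spelled by a leftmost maximal palindrome. We obtain
our last result.

\begin{theorem}\label{thm:palindromes}
For any read-only string of length $n$ over an integer alphabet, a list of maximal palindromes that
includes all leftmost ones can be output in $O(n)$ expected time using $O(1)$ words. In particular, a
longest palindromic substring can be found without error within these bounds.
\end{theorem}

\end{document}
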